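\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Fam}{\operatorname{Fam}}
\newcommand{\Arr}{\operatorname{Arr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}
\newcommand{\Vh}{\widehat V}

\begin{document}

\title{Enrichment and internalization in tricategories\\ by way of families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Femi\'c's result that, under two conditions on coproducts, a category enriched over a tricategory $V$ yields a category internal in $V$. Firstly, an enriched category is already an internal category in the tricategory $\Fam(V)$ of families. Secondly, any diagram in $\Fam(V)$ can be summed to a diagram in $V$, by lifting it along one strict functor and applying another. This delivers all the constraint cells and all the coherence axioms at once, and the two conditions serve only to show that the pullbacks survive. We also show that compatibility with source and target must in general be understood up to coherent equivalence, and that it holds strictly in the usual examples.
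\end{abstract}

\section{Introduction}

A category enriched over a Cartesian category can often be viewed as an internal category, whose object of arrows is the coproduct of the hom-objects, see \cite[Appendix]{Ehr} and \cite{CFP}. Femi\'c \cite{F} took this to dimension three, with a notion of internal category adapted from Douglas and Henriques \cite{DH}. The result from which that paper takes its title is \cite[Proposition 8.5]{F}, together with \cite[Proposition 8.4]{F} on which it rests. It says that a category enriched over a 1-strict tricategory $V$ (one whose 1-cells form a category) gives a category internal in $V$, provided that certain coproducts commute with products and pullbacks.

The proof in \cite{F} treats the structure one cell at a time. The associator is extracted from two prisms, the pentagonator from two cylinders, and the remaining cells are handled by analogy. Femi\'c and Ghiorzi \cite{FG} later compared the two notions by another route, building three-dimensional structures of matrices and of spans in $V$ and studying monads in them.

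Our proof needs neither of these constructions. The enriched category, read as a collection of families, is an internal category in $\Fam(V)$. We construct strict functors
$$\Fam(V)\stackrel{P}{\longleftarrow}W\stackrel{S}{\longrightarrow}V$$
which together take coproducts, and where $P$ is surjective on cells and faithful on 3-cells. Every diagram lifts along $P$, equations included, so we lift the internal category and apply $S$. The particular form of the coherence axioms never enters. The one computation is the associativity formula (\ref{eq:assoc}). From \cite{F} we take only definitions. Besides elementary properties of limits, we rely on the closed structure of the Gray tensor product and on the coherence theorem for tricategories.

The tools have precedents. In dimension one the passage through families is a known device, see {\em e.g.}\ \cite{Pre}. Weak functors are described by spans of strict ones in \cite{Gar}. Our $W$ is a variant of the path objects for Gray-categories of \cite{Lack,Goh,Mir}, and we obtain its composition from a cocategory interval, as in \cite{Sta}.

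One point of the statement needs care. In \cite[Definition 6.2]{F} compatibility with source and target is written with equalities, such as $su=1$, whereas the proof there determines the 1-cells only up to equivalence. With literal equalities the result is false (Example \ref{ex:counter}). We therefore read these conditions up to coherent equivalence. The equalities are recovered whenever the object of objects is discrete, as it is in the tricategories of categorical structures considered in \cite{F}.

The paper is arranged as follows. In Section 2 we recall the definitions and present an internal category as a diagram. Section 3 constructs $W$. In Section 4 we prove the result, and Section 5 contains the examples concerning strictness.

\section{Categories internal in a tricategory as diagrams}

Tricategories are taken with chosen constraint cells, as in \cite{Gur}. A {\em strict functor} is a map of cells which commutes with sources, targets, compositions, identities and constraint cells. We use the axiom of choice, and enlarge the universe when necessary.

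\subsection{Families, 3-coproducts and 3-pullbacks}

For a tricategory $V$, the tricategory $\Fam(V)$ has as 0-cells the small families $X=(X_i)_{i\in J}$ of 0-cells of $V$. Its hom-bicategories are
$$\Fam(V)\big((X_i)_{i\in J},(Y_j)_{j\in J'}\big)=\bigsqcup_{\varphi:J\to J'}\ \prod_{i\in J}V(X_i,Y_{\varphi(i)}).$$
We call $\varphi$ the {\em index function}. Compositions and constraints are componentwise, so $\Fam(V)$ is a Gray-category if $V$ is one. We identify $V$ with the one-member families.

Limits and colimits are meant in the representable sense, {\em cf.}\ \cite[Section 5]{F}. Thus a 1-cell $\eta:X\to X'$ of $\Fam(V)$ with $X'\in V$ is a {\em coproduct cocone} if composition with $\eta$ is a biequivalence
$$V(X',Z)\to\Fam(V)(X,Z)=\textstyle\prod_iV(X_i,Z)$$
for every $Z\in V$. A 0-cell $\I$ is {\em terminal} if every $V(Z,\I)$ is the terminal bicategory. A {\em square} is always filled with an equivalence 2-cell. It is a {\em 3-pullback} if every $V(Z,-)$ takes its initial vertex, up to the canonical biequivalence, to the bicategory of pairs of 1-cells into the two adjacent vertices with an equivalence between their composites into the final vertex.

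A {\em cube} from a square $Q$ to a square $U$ consists of:
\begin{itemize}
\item four 1-cells, its {\em edges}, from the vertices of $Q$ to those of $U$;
\item an equivalence $x'\eta\Rightarrow\theta x$ for each side $x$ of $Q$, where $x'$ is the corresponding side of $U$ and $\eta,\theta$ are the adjacent edges;
\item an invertible 3-cell between the two ways of pasting these with the 2-cells of $Q$ and $U$.
\end{itemize}
Cubes can be composed. Two squares are {\em biequivalent} if they are joined by a cube whose edges are biequivalences. As usual, 3-pullbacks are invariant under biequivalence and obey the pasting law.

\begin{defn}
A {\em sum} of a square $Q$ in $\Fam(V)$ is a square $U$ in $V$ with a cube $Q\to U$ whose edges are coproduct cocones.
\end{defn}

For instance, the 3-coproduct of a family of squares of $V$, with its injections, is a sum of that family.

\subsection{Internal and enriched categories}

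A {\em shape} consists of symbols for 0-, 1-, 2- and 3-cells, and of equations between parallel formal composites of dimension 3. The source and the target of a symbol are parallel formal composites of symbols of lower dimension. Formal composites may involve identities and constraint cells. A {\em diagram} of this shape in $V$ assigns cells to the symbols, respecting sources and targets, so that the equations hold. That a cell is invertible, an equivalence or a biequivalence can be expressed by further symbols and equations. Strict functors take diagrams to diagrams.

We recall \cite[Definition 6.2]{F} with its auxiliary cells made explicit. We write factors in diagrammatic order and, as there, identify the different bracketings of an iterated 3-pullback. Brackets and constraint cells of $V$ that are suppressed in \cite{F} are to be inserted, so the definition makes sense in any tricategory.

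\begin{defn}\label{de:int}
A {\em category internal in $V$} consists of:
\begin{itemize}
\item[(I1)] 0-cells $B_n$ for $n\geq0$, 1-cells $s,t:B_1\to B_0$, and for $n\geq2$ a cone of projections $p_1,\dots,p_n:B_n\to B_1$ and equivalences $tp_i\simeq sp_{i+1}$;
\item[(I2)] 1-cells $c:B_2\to B_1$ and $u:B_0\to B_1$, associativity and unit equivalences $a^*,l^*,r^*$, and 3-cells $\pi^*,\mu^*,\lambda^*,\rho^*,\varepsilon^*$, with the boundaries given in \cite{F};
\item[(I3)] equivalences $sc\simeq sp_1$, $tc\simeq tp_2$ and $su\simeq1\simeq tu$; invertible 3-cells which, modulo these, identify the whiskerings of $a^*,l^*,r^*$ by $s$ and $t$ with identities; and the corresponding equations for the 3-cells of (I2);
\item[(I4)] the cells into the $B_n$ which are induced by the above and occur in the boundaries and axioms, such as $c\times1$, $1\times a^*$, and the equivalence $\nu:(c\times1)(1\times1\times c)\simeq(1\times c)(c\times1\times1)$. Each comes with the equivalences (for a 1-cell), invertible 3-cells (for a 2-cell) or equations (for a 3-cell) which compare its composite with the cone to the prescribed value.
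\end{itemize}
These satisfy the axioms (IT-1)--(IT-5) of \cite{F} and their symmetric versions, all of which are equations between composite 3-cells. Moreover, the cones in (I1) are universal: they exhibit $B_n$ as the iterated 3-pullback $B_1\times_{B_0}\dots\times_{B_0}B_1$.
\end{defn}

In \cite{F} the equivalences in (I1), the cells in (I3) and the cells $\nu$ are taken to be identities. We return to this in Section 5.

It is convenient to include in (I4) the 1-cells $s_n=(p_1,\dots,p_{n-1})$ and $t_n=(p_2,\dots,p_n)$ from $B_n$ to $B_{n-1}$, with $s_1=s$ and $t_1=t$, and the induced equivalences $t_{n-1}s_n\simeq s_{n-1}t_n$. For $n\geq2$ they form a square $Q_n$. The square $Q_2$ is the cone on $B_2$, and for $n\geq3$ the square $Q_n$ is the left half of
$$\xymatrix@C=44pt{B_n\ar[r]^{t_n}\ar[d]_{s_n}&B_{n-1}\ar[r]^{p_{n-1}}\ar[d]^{s_{n-1}}&B_1\ar[d]^s\\
B_{n-1}\ar[r]_{t_{n-1}}&B_{n-2}\ar[r]_{tp_{n-2}}&B_0}$$
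(with $p_1=1$ on $B_1$). If the cones before the $n$-th are universal, the right half is a 3-pullback, and the $n$-th cone is universal exactly when the rectangle is a 3-pullback. By the pasting law and induction we obtain the description that we will use:
\begin{equation}\label{eq:shape}
\parbox{0.82\textwidth}{\em an internal category is a diagram of a certain fixed shape in which the squares $Q_n$, $n\geq2$, are 3-pullbacks.}
\end{equation}

Now let $V$ have a terminal object $\I$ and finite 3-products. A {\em category $\T$ enriched over $V$} \cite[Definition 8.1]{F} has a set $O$ of objects and 0-cells $\T(A,B)$ for $A,B\in O$. Write
$$\T(A_0)=\I,\qquad\T(A_0,\dots,A_n)=\T(A_0,A_1)\times\dots\times\T(A_{n-1},A_n).$$
Then $\T$ has compositions $\circ:\T(A,B,C)\to\T(A,C)$, units $I_A:\I\to\T(A,A)$, and cells $a^\dagger,\dots,\varepsilon^\dagger$ subject to axioms. By definition these cells and axioms are those of (I2) and (IT-1)--(IT-5), one for each tuple of objects, with $\T(A_0,\dots,A_n)$, $\circ$, $I_A$ in place of $B_n$, $c$, $u$. The auxiliary cells are now induced through the 3-products.

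\section{Summing diagrams of families}

The aim of this section is to turn any diagram in $\Fam(V)$ into a diagram of the same shape in $V$, by taking coproducts. Enriched and internal categories play no role here.

\subsection{Lifting diagrams}

A strict functor $P$ is a {\em surjective equivalence} if it is surjective on 0-cells and, for parallel $(k-1)$-cells $x,y$, the map from $k$-cells $x\to y$ to $k$-cells $Px\to Py$ is surjective for $k=1,2$ and bijective for $k=3$. Such a functor is a biequivalence on hom-bicategories, so it preserves and reflects coproduct cocones. Surjective equivalences are closed under composition and under $\Fam$.

\begin{lma}\label{le:lift}
Every diagram in the codomain of a surjective equivalence $P$ is the image of a diagram in its domain. The lift may be prescribed on any set of symbols closed under taking the symbols in their boundaries.
\end{lma}

\begin{proof}
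Lift the remaining symbols in order of dimension. When a symbol is reached, its source and target have parallel values which lie over the given ones, as $P$ is strict. So the symbol can be lifted. The two sides of an equation are then parallel 3-cells with the same image, hence equal.
\end{proof}

In particular, $P$ reflects equivalences and biequivalences. We use the coherence theorem of \cite{GPS} in the following form, due to Guthmann \cite[Section 3.8]{Gut}.

\begin{thm}[Coherence]\label{th:coh}
For every tricategory $V$ there are a tricategory $\Vh$, a Gray-category $G$, a surjective equivalence $e:\Vh\to V$, and a strict functor $\Vh\to G$ which is a biequivalence on hom-bicategories.
\end{thm}

Here $\Vh$ is the tricategory of formal composites and $e$ evaluates them. If $V$ is a Gray-category, one may take $\Vh=G=V$.

\subsection{The Gray-category of arrows}

Recall that 2-categories and 2-functors form a symmetric monoidal closed category under the Gray tensor product $\otimes$. The internal hom $C^J$ consists of 2-functors $J\to C$, pseudonatural transformations and modifications \cite[Chapter 3]{Gur}. Gray-categories are the categories enriched over it.

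Let $\two=\{0\to1\}$ and $\three=\{0\to1\to2\}$. An object $m$ of $C^\two$ is a 1-cell of $C$. A 1-cell $m\to n$ consists of 1-cells $\alpha:\dom m\to\dom n$ and $\beta:\cod m\to\cod n$ with an invertible 2-cell $n\cdot\alpha\cong\beta\cdot m$. A 2-cell is a compatible pair of 2-cells. Since $\three$ is the pushout of two copies of $\two$ over a point, $C^\three=C^\two\times_CC^\two$. Restriction along the arrow $0\to2$ thus gives a strictly associative and unital composition $*:C^\two\times_CC^\two\to C^\two$.

Let $K$ be a Gray-category. By closedness, composition in $K$ induces commuting left and right actions of $K$ on the 2-categories $K(X,Y)^J$, naturally in $J$. Hence $\dom$, $\cod$, $*$ and its units commute with the actions, which we denote by juxtaposition.

For 1-cells $\eta:X\to X'$ and $\theta:Y\to Y'$ of $K$, consider the sub-2-category of $K(X,Y)\times K(X,Y')^\two\times K(X',Y')$ on the cells
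$$(x,m,x')\quad\text{with}\quad\dom m=x'\eta,\quad\cod m=\theta x.$$
Let $\Arr(K)(\eta,\theta)$ be its full sub-2-category on the objects for which $m$ is an equivalence.

\begin{lma}\label{le:arr}
With identities $(1,1_\eta,1)$ and composition
$$(y,n,y')(x,m,x')=\big(yx,\ (nx)*(y'm),\ y'x'\big),$$
these form a Gray-category $\Arr(K)$. The two outer projections to $K$ are Gray-functors.
\end{lma}

\begin{proof}
Each of $yx$, $nx$, $y'm$, $y'x'$ is a 2-functor on $\Arr(K)(\theta,\kappa)\otimes\Arr(K)(\eta,\theta)$, namely a tensor product of two projections followed by a composition or an action. We have $\cod(y'm)=y'\theta x=\dom(nx)$, so the formula defines a 2-functor. Its middle entry goes from $y'x'\eta$ to $\kappa yx$, and on objects it is a composite of equivalences. Since $*$ is associative and commutes with the actions, both bracketings of $(z,q,z')(y,n,y')(x,m,x')$ are the 2-functor
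\begin{equation}\label{eq:assoc}
\big(zyx,\ (qyx)*(z'nx)*(z'y'm),\ z'y'x'\big).
\end{equation}
The unit laws are those of $K$ and of $*$. The last claim is visible in the formula.
\end{proof}

\subsection{Coproducts as a span of strict functors}

\begin{prop}\label{pr:span}
Let $V$ be a tricategory with small 3-coproducts. There are a tricategory $W$ and strict functors $P:W\to\Fam(V)$ and $S:W\to V$ such that:
\begin{itemize}
\item[(a)] $P$ is a surjective equivalence;
\item[(b)] each 0-cell $w$ determines a coproduct cocone $\eta_w:Pw\to Sw$, all coproduct cocones arise in this way, and $(Sf)\eta_w\simeq\eta_{w'}(Pf)$ for each 1-cell $f:w\to w'$;
\item[(c)] if $Q$ is a square in $W$, then $SQ$ is biequivalent to every sum of $PQ$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\Vh$ and $G$ from Theorem \ref{th:coh}, put $K=\Fam(G)$, and write $x\mapsto\bar x$ for the strict functor $\Fam(\Vh)\to K$. The 0-cells of $W$ are the coproduct cocones $\eta:X\to X'$ of $\Vh$. The higher cells from $\eta$ to $\theta:Y\to Y'$ are the triples $(x,m,x')$, where $x$ is a cell of $\Fam(\Vh)(X,Y)$, $x'$ is a cell of $\Vh(X',Y')$, and $(\bar x,m,\bar x')$ is a cell of $\Arr(K)(\bar\eta,\bar\theta)$. Compositions and constraints are taken simultaneously in $\Fam(\Vh)$, $\Vh$ and $\Arr(K)$. They match because the functors to $K$ are strict, and the axioms hold in each coordinate. Define $P(x,m,x')=ex$ and $S(x,m,x')=ex'$.

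(a) It suffices to show that the projection $W\to\Fam(\Vh)$ is a surjective equivalence. It is surjective on 0-cells, since $\Vh$ has 3-coproducts. For 0-cells $\eta,\theta$ as above,
$$F:\Vh(X',Y')\to K(\bar X,\bar Y'),\qquad x'\mapsto\bar x'\bar\eta,$$
is a biequivalence, by the universal property of $\eta$ and Theorem \ref{th:coh}. So for any 1-cell $x$ there are $x'$ and an equivalence $m:Fx'\Rightarrow\bar\theta\bar x$, and $x$ lifts. Next let $(x,m,x')$ and $(y,n,y')$ be parallel 1-cells of $W$. As $n$ is an equivalence,
$$\alpha'\mapsto n\cdot F\alpha'$$
is an equivalence from the category of 2-cells $x'\Rightarrow y'$ to that of 2-cells $Fx'\Rightarrow\bar\theta\bar y$. A lift of $\alpha:x\Rightarrow y$ is a 2-cell $\alpha'$ with an isomorphism $\Phi:n\cdot F\alpha'\to\bar\theta\bar\alpha\cdot m$, and it exists by essential surjectivity. Given lifts $(\alpha,\Phi,\alpha')$ and $(\beta,\Psi,\beta')$, a lift of $\Gamma:\alpha\Rrightarrow\beta$ is a 3-cell $\Gamma':\alpha'\Rrightarrow\beta'$ with
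$$n\cdot F\Gamma'=\Psi^{-1}\circ(\bar\theta\bar\Gamma\cdot m)\circ\Phi .$$
There is exactly one, by full faithfulness.

(b) For $w=\eta$ put $\eta_w=e\eta$. Every coproduct cocone of $V$ lifts along $e$. For $f=(x,m,x')$ the equivalence $m$ is isomorphic to the image of an equivalence $x'\eta\simeq\theta x$ in $\Fam(\Vh)$, to which we apply $e$.

(c) Let $PQ\to U$ be a sum, and lift this cube to $\Fam(\Vh)$ by Lemma \ref{le:lift}. Its edges are 0-cells of $W$. The images in $K$ of its four side faces and of its 3-cell are the middle entries of four 1-cells and a 2-cell of $W$. These form a square $Q'$ with $PQ'=PQ$ and $SQ'=U$. By (a) and Lemma \ref{le:lift}, the identity cube on $PQ$ lifts to a cube $Q\to Q'$. Its edges lie over identities, so they are biequivalences. Now apply $S$.
\end{proof}

\section{Enriched categories as internal categories in tricategories}

In this section $V$ is a tricategory with a terminal object $\I$, finite 3-products and small 3-coproducts, and $\T$ is a category enriched over $V$ with set of objects $O$. Put
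$$E_n=\big(\T(A_0,\dots,A_n)\big)_{(A_0,\dots,A_n)\in O^{n+1}}\in\Fam(V),$$
and let $T_n$ be a 3-coproduct of $E_n$. Thus $T_0=\coprod_A\I$ and $T_1=\coprod_{A,B}\T(A,B)$.

\begin{lma}\label{le:fam}
The data of $\T$ make $E_1\rightrightarrows E_0$ a category internal in $\Fam(V)$, with iterated 3-pullbacks $E_n$.
\end{lma}

\begin{proof}
As $\I$ is terminal, $\Fam(V)(Z,E_0)$ is just the set of index functions, with no 2- or 3-cells but identities. Let $s$ and $t$ be given by $(A,B)\mapsto A$ and $(A,B)\mapsto B$. Let $p_i$ have index function $(A_0,\dots,A_n)\mapsto(A_{i-1},A_i)$ and the product projections as components.

For $Z\in V$, an equivalence between 1-cells $Z\to E_0$ is an equality in $O$. So the bicategory of cones with vertex $Z$ on the $n$-fold chain of spans is
$$\bigsqcup_{A_0,\dots,A_n}\ \prod_{i=1}^nV\big(Z,\T(A_{i-1},A_i)\big)\ \simeq\ \Fam(V)(Z,E_n).$$
For a general family $Z$, take the product over its members. Hence the cones are universal, and a cell induced into $E_n$ is a family of cells induced into 3-products.

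Let $c$ have index function $(A,B,C)\mapsto(A,C)$ and components $\circ$. Let $u$ have index function $A\mapsto(A,A)$ and components $I_A$. Then $c\times1$ has components $\circ\times1$, and likewise for the other cells of (I4). Every composite $E_n\to E_1$ built from $c$ and $u$ in the boundaries of (I2) has index function $(A_0,\dots,A_n)\mapsto(A_0,A_n)$. Therefore the families $a^\dagger,\dots,\varepsilon^\dagger$ are cells of $\Fam(V)$ with the boundaries required in (I2), and (I3) holds with identities. The components of each internal axiom are the instances of the same axiom for $\T$.
\end{proof}

We now state the two conditions of \cite[Proposition 8.4]{F}. Put $L_B=\coprod_A\T(A,B)$ and $R_B=\coprod_C\T(B,C)$. For $n\geq2$ and $b=(A_1,\dots,A_{n-1})\in O^{n-1}$, put $M_b=\T(A_1,\dots,A_{n-1})$ and let $\Pi_b$ be the 3-pullback square of projections
$$\xymatrix{L_{A_1}\times M_b\times R_{A_{n-1}}\ar[r]\ar[d]&M_b\times R_{A_{n-1}}\ar[d]\\
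L_{A_1}\times M_b\ar[r]&M_b.}$$
The conditions are:
\begin{itemize}
\item[(C1)] for each $n\geq2$, the 3-coproduct $U_n$ of the squares $\Pi_b$, $b\in O^{n-1}$, is a 3-pullback;
\item[(C2)] for each 0-cell $X$ of $V$, $X\times-$ and $-\times X$ preserve the 3-coproducts $L_B$ and $R_B$.
\end{itemize}

\begin{lma}\label{le:sum}
Under (C2), $U_n$ is a sum of the square $Q_n$ of the internal category in Lemma \ref{le:fam}.
\end{lma}

\begin{proof}
The component of $Q_n$ at $(A,b,C)$ is the square of projections of $\T(A,A_1)\times M_b\times\T(A_{n-1},C)$ over $M_b$. The injections $\iota$ into $L_{A_1}$ and $R_{A_{n-1}}$ give a cube $Q_n\to(\Pi_b)_b$, whose edges forget the indices $A,C$ and have components
$$\iota\times1\times\iota,\qquad\iota\times1,\qquad1\times\iota,\qquad1.$$
Indeed, the last three edges commute with the projections to $M_b$ up to equivalence, and the universal property of $\Pi_b$ supplies the rest of the cube. For fixed $b$ each of the four edges is a coproduct cocone, by (C2), used twice for the first one. Compose with the cube $(\Pi_b)_b\to U_n$. A coproduct of coproducts is a coproduct, so the edges of the composite are coproduct cocones.
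\end{proof}

\begin{thm}[{\cite[Propositions 8.4 and 8.5]{F}}]\label{th:main}
If (C1) and (C2) hold, then $T_1\rightrightarrows T_0$ is a category internal in $V$, with composition and unit induced by those of $\T$, and
$$T_n=\coprod_{A_0,\dots,A_n}\T(A_0,A_1)\times\dots\times\T(A_{n-1},A_n)$$
is its $n$-fold iterated 3-pullback $T_1\times_{T_0}\dots\times_{T_0}T_1$.
\end{thm}

\begin{proof}
By Lemma \ref{le:fam} we have a diagram in $\Fam(V)$ of the shape (\ref{eq:shape}). Lift it along the functor $P$ of Proposition \ref{pr:span}, choosing over $E_n$ a 0-cell which determines the cocone $E_n\to T_n$, and apply $S$. The result is a diagram of the same shape in $V$. It therefore has all the cells, and satisfies all the equations, of an internal category. By Proposition \ref{pr:span}(b) its 0-cells are the $T_n$ and its 1-cells are induced by those in $\Fam(V)$. By Proposition \ref{pr:span}(c) and Lemma \ref{le:sum} its square $Q_n$ is biequivalent to $U_n$, which is a 3-pullback by (C1).
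\end{proof}

\begin{rem}
In \cite{F} it is assumed in addition that $V$ is 1-strict and that the iterated 3-pullbacks of $T_1$ exist. We have used neither assumption.
\end{rem}

\section{Examples, and strictness of source and target}

It remains to compare the equivalences in Definition \ref{de:int} with the equalities written in \cite{F}.

\begin{cor}\label{co:strict}
In Theorem \ref{th:main}, suppose that $T_0$ is discrete, in the sense that each $V(Z,T_0)$ has only identity 2- and 3-cells of $V$. Then the compatibility conditions with source and target hold as equalities.
\end{cor}

\begin{proof}
The equivalences in (I1) and all the cells in (I3) belong to the bicategories $V(T_n,T_0)$.
\end{proof}

\begin{ex}
Let $V$ be one of the tricategories of bicategories, of 2-categories or of double categories considered in \cite{F}. Coproducts are disjoint unions and $T_0$ is the set $O$ with identity cells only, so Corollary \ref{co:strict} applies. In these cases disjoint union is itself a strict functor $\Fam(V)\to V$, and it can replace the span of Proposition \ref{pr:span}. The cells $\nu$, which are identities for Cartesian products, then remain identities as well.
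\end{ex}

The last example shows that (C1) and (C2) alone do not allow equalities, even for a strict 2-category.

\begin{ex}\label{ex:counter}
In the category of sets, adjoin a new identity arrow $1_X$ to each set $X$ with at least two elements. The old arrows compose as before, and the underlying function of $1_X$ is the identity. Put one 2-cell between parallel arrows with the same underlying function, none otherwise, and only identity 3-cells. This is a 1-strict tricategory $V$ in which a one-point set is terminal. The functor $V\to\mathrm{Set}$ is a surjective equivalence, so 3-products, 3-pullbacks and 3-coproducts in $V$ are those of sets, and (C1) and (C2) hold.

Let $\T$ have two objects and one-point hom-objects. Then $T_0$ has two elements and $T_1$ has four. Any 1-cells $u:T_0\to T_1$ and $s:T_1\to T_0$ are old arrows, and so is their composite. Hence $su\neq1_{T_0}$ for every choice of $s$ and $u$, although $su\simeq1_{T_0}$ for the ones given by Theorem \ref{th:main}.
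\end{ex}

\end{document}
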